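# Stationary coupled KdV systems on algebraic curves and their Stäckel representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary $N$-field coupled KdV (cKdV) system is known to be a Stäckel system of Benenti type in $N+1$ ways. We show that this is the genus zero case of a theorem valid on every compact Riemann surface $\Gamma$. For $\Gamma$ of genus $g$ and $N\geqslant 2g$, we construct an $N$-field hierarchy of local commuting evolution equations from a Schrödinger operator whose potential is meromorphic on $\Gamma$. Its $n$-th stationary manifold is connected and has dimension $2n+N$. We introduce a space of meromorphic vector fields on $\Gamma$, of dimension at least $N+1-3g$. Each nonzero element of it gives a local Hamiltonian structure of the hierarchy and an explicit Stäckel representation of the stationary system, with $n+g$ degrees of freedom. These representations are related by Miura maps, and their Poisson structures are compatible. For $g\geqslant1$ and $n\geqslant2$ the Stäckel systems are not of Benenti type.

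## 1 Introduction

Stationary flows of soliton hierarchies have been studied as finite-dimensional Hamiltonian systems since the work of Bogoyavlenskii and Novikov [1]. For the $N$-field cKdV hierarchy [2, 3], Szablikowski, Błaszak and Marciniak [4] proved that the $n$-th stationary system has $N+1$ Stäckel representations, linked by Miura maps. They also asked for further constraints on soliton hierarchies that produce Stäckel systems. Bolsinov, Konyaev and Matveev [5] then obtained Stäckel reductions of the wider family of BKM systems, whose Schrödinger potential is rational in the spectral parameter [6]. In these results the spectral parameter lies on the Riemann sphere, and the Stäckel systems are of Benenti type, that is, their Stäckel matrix is a Vandermonde matrix.

In this article we remove both restrictions. The spectral parameter runs over a curve $\Gamma$ of any genus $g$. The monomials $\lambda^m$ that label the representations in [4] are replaced by meromorphic vector fields on $\Gamma$, so that the number $N+1$ becomes a Riemann–Roch number.

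In Section 2 we construct the hierarchy and prove that it is commutative (Theorem 2.1) and multi-Hamiltonian (Theorem 2.2). In Section 3 we describe its stationary manifolds globally, including the points where separation variables collide (Theorem 3.1).

Section 4 introduces the relevant Stäckel systems and shows that they lie outside the Benenti class. Section 5 contains the main result, Theorem 5.1, which identifies them with the stationary systems. A new feature in positive genus is that the first $n$ flows do not exhaust the Stäckel system. The remaining $g$ flows come from higher members of the hierarchy, indexed by Weierstrass gaps.

In Section 6 we construct the Miura maps and the resulting linear family of Poisson structures. Section 7 recovers the genus zero results and gives explicit elliptic examples.

Several ideas used here come from earlier work. Movable poles as a way around the Riemann–Roch obstruction to Lax equations on curves are due to Krichever and Novikov [7]. They were developed for matrix Lax pairs by Krichever [8] and Takasaki [9], and our proof of commutativity follows their method. For $g=1$, $N=2$ we recover the field Calogero–Moser system of [8, 10]. The other hierarchies of positive genus appear to be new, although we have not determined whether they are reductions of the matrix hierarchies of [8].

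The equations for the separation variables generalize those of Dubrovin [11]. Linear families of Poisson structures obtained by rescaling the bracket on a surface go back to Vanhaecke [12]; see also [13]. Miura maps for separable systems defined by plane curves were studied in [14], and the Poisson structures of the lowest stationary cKdV flows in [15].

## 2 Coupled KdV hierarchy on an algebraic curve

All objects are complex and depend holomorphically on $x$. Let $\Gamma$ be a compact connected Riemann surface of genus $g$. For a divisor $E$, let $L(E)$ and $\Omega(E)$ denote the spaces of meromorphic functions and differentials with divisor $\geqslant -E$.

We repeatedly use a consequence of the Riemann–Roch theorem and Serre duality. If $\deg E=g-1$ and $L(E)=0$, then $H^1(\mathcal O(E))=0$ and $\Omega(-E)=0$. In that case, finitely many germs prescribed modulo $\mathcal O(E)$ are realized by exactly one meromorphic function that is a section of $\mathcal O(E)$ elsewhere. A general divisor class of degree $g-1$ has this property.

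### 2.1 Spectral problem

Fix a point $\infty\in\Gamma$ with a local coordinate $z$. Fix also an effective divisor $D$ of degree $N\geqslant2g$ that contains $\infty$ with multiplicity $d\geqslant1$. The linear problems
$$\psi_{xx}=U\psi,\qquad \psi_t=P\psi_x-\tfrac12P_x\psi$$
are compatible when
$$U_t=JP:=-\tfrac12P_{xxx}+2UP_x+U_xP. \tag{2.1}$$
Put
$$\mathcal J(P)=UP^2-\tfrac12PP_{xx}+\tfrac14P_x^2,\qquad [P,R]=PR_x-P_xR,$$
so that $\mathcal J(P)_x=P\,JP$. Direct expansion gives
$$(P\partial_x+2P_x)JR-(R\partial_x+2R_x)JP=J[P,R]. \tag{2.2}$$
It also shows that a variation with $\delta W=[P,W]$ satisfies
$$\delta\mathcal J(W)=P\,\mathcal J(W)_x+W^2(\delta U-JP). \tag{2.3}$$
Derivatives and variations are always taken at a fixed point of $\Gamma$.

We allow $U$ and $P$ to have poles on a movable divisor $S=s_1+\dots+s_g$. Fix a nonzero meromorphic differential $\nu$, with local primitive $\lambda$. Near a point $s=s_j$ put $\xi=\lambda-\lambda(s)$, and write $s_x$ for $\lambda(s)_x$. We require that
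$$U=r_x+r^2+\xi C,\qquad r=b+\frac{s_x}{2\xi}, \tag{2.4}$$
where $b=b_j(x)$ is a new field and $C$ is holomorphic at $\xi=0$. Equivalently,
$$U=\frac{3s_x^2}{4\xi^2}+\frac{\frac12s_{xx}+bs_x}{\xi}+b_x+b^2+O(\xi). \tag{2.5}$$
Adding a holomorphic term $O(\xi)$ to $r$ changes $r_x+r^2$ only by $O(\xi)$. Hence the condition does not depend on the coordinate $\lambda$. A change of coordinate merely shifts $b$ by a multiple of $s_x$.

**Lemma 2.1.** *Let $U$ have the form (2.4), and let $P=\beta/\xi$ with $\beta$ holomorphic. There are unique $\dot s_P,\dot b_P$ independent of $\xi$, and unique holomorphic $\alpha,\gamma$, such that*
$$\beta_x=2b\beta-2\xi\alpha-\dot s_P,\qquad \alpha_x=\xi\gamma-\beta C+\dot b_P. \tag{2.6}$$
*Let $\delta$ be a variation within the class (2.4).*

1. *If $\delta s=\dot s_P$ and $\delta b=\dot b_P$, then $\delta U-JP=O(\xi)$.*
2. *If $\dot s_P=\dot b_P=0$, then $\mathcal J(P)=\alpha^2+\beta\gamma$.*
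3. *Modulo total $x$-derivatives, $\operatorname{Res}_{s}P\,\delta U\,d\lambda=\dot s_P\,\delta b-\dot b_P\,\delta s$.*
4. *If $s_x\neq0$ and $\delta U=0$, then $\delta s=\delta b=0$.*

The proof is given in the Appendix.

To name the remaining fields, fix an effective divisor $A$ of degree $N-2g$. At a point of multiplicity $m$ in $A$ and $l$ in $D-\infty$, take the Laurent coefficients of $U$ at the powers $-l,\dots,m-1-l$ of a fixed local coordinate. We denote these $N-2g$ coefficients by $u=U|_A$.

**Definition 2.1.** The divisor $S$ is *admissible* if its points are distinct, avoid $\operatorname{supp}(D+A)$ and the zeros and poles of $\nu$, and
$$L(S-\infty)=0,\qquad L(D-\infty-A-S)=0. \tag{2.7}$$
The $N$ *fields* are $\boldsymbol u=(s_1,b_1,\dots,s_g,b_g,u)$, with $S$ admissible. Their *potential* is the meromorphic function $U$ with poles bounded by $D+2S$ that satisfies $U=z^{-d}(1+O(z))$, $U|_A=u$, and (2.5) at every $s_j$.

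Both divisors in (2.7) have degree $g-1$. By Jacobi inversion a general $S$ is therefore admissible. The second condition shows that $U$ exists and is unique. The potential is a differential function of the fields: it is polynomial in $u$, $b_j$ and the $x$-derivatives of the fields, with coefficients holomorphic in $S$.

Another choice of $A$ and $\nu$ changes the fields by an invertible differential substitution, wherever $S$ is admissible for both choices.

### 2.2 Algebraic recursion and commuting flows

There is a unique formal series $\mathcal P=1+\mathcal P_1z+\mathcal P_2z^2+\cdots$ with
$$\mathcal J(\mathcal P)=z^{-d}. \tag{2.8}$$
Indeed, since $d\geqslant1$, the coefficient of $z^i$ in $z^d\mathcal J(\mathcal P)$ is $2\mathcal P_i$ plus a differential polynomial in $\mathcal P_1,\dots,\mathcal P_{i-1}$ and the coefficients of $U$. Differentiating (2.8) gives $J\mathcal P=0$.

By the first condition in (2.7), for each $k\geqslant1$ there is a unique function
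$$P_k\in L((k-1)\infty+S),\qquad P_k=z^{1-k}\mathcal P+R_k,\quad R_k=O(z). \tag{2.9}$$
In particular $P_1=1$. We define the *cKdV hierarchy on $(\Gamma,D)$*, written $\boldsymbol u_{t_k}=\boldsymbol K_k$, by
$$(s_j)_{t_k}=\dot s_{j,P_k},\qquad (b_j)_{t_k}=\dot b_{j,P_k},\qquad u_{t_k}=(JP_k)|_A. \tag{2.10}$$
The right-hand sides are differential functions of the fields.

**Theorem 2.1.** *The flows (2.10) satisfy $U_{t_k}=JP_k$ and commute pairwise. Moreover $\boldsymbol K_1=\boldsymbol u_x$.*

*Proof.* At $\infty$ we have $JP_k=JR_k=O(z^{1-d})$. Together with Lemma 2.1(1), this shows that $U_{t_k}-JP_k$ lies in $L(D-\infty-A-S)=0$. Since $JP_1=U_x$, Lemma 2.1(4) gives $\boldsymbol K_1=\boldsymbol u_x$.

By (2.3), the series $\mathcal P_{t_k}-[P_k,\mathcal P]$ lies in the kernel of the linearization of $\mathcal J$ at $\mathcal P$. The leading term of this linearization is multiplication by $2z^{-d}$. Hence $\mathcal P_{t_k}=[P_k,\mathcal P]$.

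Consider
$$Z=(P_k)_{t_l}-(P_l)_{t_k}+[P_k,P_l].$$
Substituting (2.9) gives $Z=(R_k)_{t_l}-(R_l)_{t_k}+[R_k,R_l]=O(z)$ at $\infty$. Near $s=s_j$ write $P_k=\beta_k/\xi$. The coefficient of $\xi^{-2}$ in $Z$ is the value at $\xi=0$ of
$$\beta_ks_{t_l}-\beta_ls_{t_k}+[\beta_k,\beta_l].$$
It vanishes, because $s_{t_k}=(2b\beta_k-\beta_{k,x})|_{\xi=0}$. Thus $Z\in L(S-\infty)=0$.

By (2.2), $[\partial_{t_l},\partial_{t_k}]U=JZ=0$. Lemma 2.1(4) shows that the commutator annihilates all fields where every $s_{j,x}\ne0$, and hence everywhere. ∎

### 2.3 Multi-Hamiltonian structure

Let $\mathfrak B$ be the space of meromorphic vector fields $f$ on $\Gamma$ with $(f)+D-2\infty\geqslant0$. For $f\neq0$, the divisor
$$A_f=(f)+D-2\infty$$
has degree $N-2g$. By Riemann–Roch,
$$\dim\mathfrak B\geqslant N+1-3g,\quad\text{with equality if } N\geqslant4g-1. \tag{2.11}$$

Given $0\ne f\in\mathfrak B$, use the fields associated with $A=A_f$ and $\nu=1/f$. Let $\mathfrak a=\mathcal O(-\infty)/\mathcal O(-\infty-A)$, a commutative algebra of dimension $N-2g$. The formula
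$$\langle R,\delta U\rangle=\sum_{q\in A}\operatorname{Res}_q\frac{R\,\delta U}{f}$$
is a perfect pairing of $\mathfrak a$ with the variations $\delta u\in\mathcal O(D-\infty)/\mathcal O(D-\infty-A)$. The variation of a local functional can therefore be written uniquely as
$$\delta\mathcal G=\int\Big(\sum_j(\dot s_j\,\delta b_j-\dot b_j\,\delta s_j)+\langle R,\delta U\rangle\Big)dx .$$
We let $\mathbb B_f\,d\mathcal G$ be the flow
$$(s_j)_t=\dot s_j,\qquad (b_j)_t=\dot b_j,\qquad u_t=(JR)|_A.$$

**Theorem 2.2.** *Each $\mathbb B_f$ is a local Hamiltonian operator, and*
$$\boldsymbol K_k=\mathbb B_f\,d\mathcal H_k^f,\qquad \mathcal H_k^f=-2\int\operatorname{Res}_\infty\frac{z^{1-k-d}}{\mathcal Pf}\,dx .$$
*With $\mathbb B_0=0$, the map $f\mapsto\mathbb B_f$ is linear and injective. In particular, these operators are mutually compatible.*

*Proof.* The operator is the direct sum of $g$ canonical pairs and a bracket for $u$. On gradients $R,P$, the latter equals
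$$\int\sum_{q\in A}\operatorname{Res}_q\frac{U[R,P]-\frac12RP_{xxx}}{f}\,dx .$$
This is the Lie–Poisson bracket of the algebra of $\mathfrak a$-valued vector fields in $x$, plus two constant cocycles. One is the Gelfand–Fuchs cocycle, and the other comes from the fixed term $z^{-d}$ of $U$. Both descend to $\mathfrak a$ by the definition of $A_f$. Hence $\mathbb B_f$ is Hamiltonian.

Linearize (2.8), divide by $\mathcal P$ and integrate by parts. Modulo total derivatives, this gives $\mathcal P\,\delta U=2z^{-d}\delta(1/\mathcal P)$. Therefore
$$\delta\mathcal H_k^f=-\int\operatorname{Res}_\infty\frac{z^{1-k}\mathcal P\,\delta U}{f}\,dx .$$
Apply the residue theorem to $P_k\delta U/f$ and use Lemma 2.1(3). The gradient of $\mathcal H^f_k$ then has the components $\dot s_{j,P_k}$, $\dot b_{j,P_k}$ and $R$, where $R=P_k$ at the finite points of $A$ and $R=R_k$ at $\infty$. Since $JR_k=JP_k$, the Hamiltonian flow is (2.10).

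For linearity, take $\mathcal G=\int\eta(x)U(q)\,dx$, with $q$ a general point and $\eta$ a test function. Let $P$ be the element of the line $L(S+q-\infty)$ with $\operatorname{Res}_q(P/f)=-\eta$. It depends linearly on $f$. The same residue argument shows that the gradient of $\mathcal G$ has the components $\dot s_{j,P}$, $\dot b_{j,P}$ and $P$.

Along the corresponding flow, $U_t-JP$ lies in $L(D-\infty-A-S+q)$. Hence
$$U_t=JP+f\theta,\qquad\theta\in\Omega(\infty+q-S).$$
Regularity of $U_t$ at $q$ gives $\operatorname{Res}_q\theta=(J\eta)|_{U=U(q)}$. Since $\Omega(\infty-S)=0$, this determines $\theta$ independently of $f$.

Thus the brackets between values of $U$ are linear in $f$. They determine the operator, because where all $s_{j,x}\neq0$ the variations of the fields are recovered from $\delta U$ as in Lemma 2.1(4). Finally, $\mathbb B_f\ne0$ for $f\neq0$. ∎

## 3 Stationary cKdV systems

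As in [4], the *$n$-th stationary system*, for $n\geqslant1$, is
$$\boldsymbol u_{t_1}=\boldsymbol K_1,\quad\dots,\quad\boldsymbol u_{t_n}=\boldsymbol K_n,\qquad\boldsymbol K_{n+1}=0. \tag{3.1}$$
Put $w=P_{n+1}$ and $\Lambda=(w)+n\infty+S$. The divisor $\Lambda$ is effective, has degree $n+g$ and does not contain $\infty$.

The *stationary manifold* $\mathcal M_n$ is the set of germs at $x=0$ of solutions of $\boldsymbol K_{n+1}=0$ for which $\Lambda$ is disjoint from $D$. This last condition is void when $D=N\infty$. We ignore the order of the pairs $(s_j,b_j)$.

### 3.1 Spectral data

On a stationary solution $Jw=0$, so $F=\mathcal J(w)$ does not depend on $x$. By Lemma 2.1(2), $F$ has no poles on $S$. By (2.8) and (2.9), it belongs to
$$\mathcal F=\{F\in L(2n\infty+D):\ z^{2n+d}F=1+O(z^{n+1})\}.$$

Near any point outside $D$ we have
$$w=\beta/\xi,\qquad\beta_x=2b\beta-2\xi\alpha,\qquad\alpha_x=\xi\gamma-\beta C,\qquad F=\alpha^2+\beta\gamma. \tag{3.2}$$
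Near $s_j$ this is Lemma 2.1. Elsewhere it holds with $\xi=1$, $b=0$, $C=U$ and $\alpha=-\frac12w_x$.

The local equation of $\Lambda$ is $\beta=0$. Hence $y=\alpha\bmod\beta$ is a function on the possibly non-reduced divisor $\Lambda$, and $y^2=F|_\Lambda$. At a simple point $p_i$ of $\Lambda$ outside $S$, its value is $y_i=-\frac12w_x(p_i)$.

Let $Q\subset\operatorname{Sym}^{n+g}\Gamma$ consist of the divisors $\Lambda$ that are disjoint from $D$ and linearly equivalent to $n\infty+S$ for an admissible $S$. This $S$ is unique by (2.7). We have constructed a map
$$\Phi:\mathcal M_n\to\mathcal X=\{(\Lambda,y,F):\ \Lambda\in Q,\ y\in H^0(\mathcal O_\Lambda),\ F\in\mathcal F,\ y^2=F|_\Lambda\}.$$
Let $\mathcal X^\circ\subset\mathcal X$ be the subset on which $\Lambda=p_1+\dots+p_{n+g}$ is reduced and disjoint from $S$, and all $y_i\neq0$.

**Lemma 3.1.** *$\mathcal X$ is a connected complex manifold of dimension $2n+N$. It projects onto the set of all pairs $(\Lambda,y)$, and $\mathcal X^\circ$ is dense in it.*

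*Proof.* By Jacobi inversion, $Q$ is a non-empty Zariski open set. The pairs $(\Lambda,y)$ form a vector bundle of rank $n+g$ over $Q$. The set $\mathcal F$ is an affine space over $L(D+(n-1)\infty)$, and it is non-empty of dimension $N+n-g$ because this divisor has degree at least $2g$.

The divisor $D+(n-1)\infty-\Lambda$ is equivalent to $D-\infty-S$, whose $H^1$ vanishes by (2.7). Hence the restriction $\mathcal F\to H^0(\mathcal O_\Lambda)$ is onto, with fibres of dimension $N-2g$. So $\mathcal X$ is an affine bundle over that vector bundle, of total dimension $2(n+g)+N-2g$.

For density, it remains to check that $\Lambda$ can avoid $S$. For general $S$ we have $\dim L(\infty+S)=2$ and $L(\infty+S-s_j)=\mathbb C$. Thus no $s_j$ is a base point of $|n\infty+S|$. ∎

### 3.2 Flows on the spectral data

We now work on $\mathcal X$ without reference to the fields. Let $w=z^{-n}(1+O(z))$ be the function with divisor $\Lambda-n\infty-S$, and put
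$$\rho=(z^{2n+d}F)^{1/2}=1+O(z^{n+1}).$$
Define $P_k\in L((k-1)\infty+S)$ by
$$P_k=z^{n+1-k}w/\rho+O(z). \tag{3.3}$$
Then $P_1=1$ and $P_{n+1}=w$. For $k\leqslant n$, the function $P_k$ depends only on $\Lambda$.

Near each point of a given $\Lambda$, represent the divisor by a monic polynomial $\chi$ in a local coordinate, and $y$ by a polynomial of smaller degree. The function $h_k=\chi P_k/w$ is holomorphic there. Define vector fields $X_k$ by
$$X_k\chi=-2h_ky\bmod\chi,\qquad X_ky=h_k\frac{F-y^2}{\chi}\bmod\chi,\qquad X_kF=0. \tag{3.4}$$
If $\Lambda$ is reduced and $\lambda_i$ is a local coordinate of $p_i$, these formulas become
$$X_k\lambda_i=2y_i\operatorname{Res}_{p_i}\frac{P_k\,d\lambda}{w},\qquad X_ky_i=F'(p_i)\operatorname{Res}_{p_i}\frac{P_k\,d\lambda}{w}. \tag{3.5}$$
They do not depend on the coordinate and they preserve $y_i^2=F(p_i)$. By density, the $X_k$ are globally defined holomorphic vector fields on $\mathcal X$. Note that $X_{n+1}=0$. On $\mathcal X$ we write $\partial_x$ for $X_1$.

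Let $V=\Omega((n+1)\infty)$, a space of dimension $n+g$. Since $\Omega((n+1)\infty-\Lambda)\cong\Omega(\infty-S)=0$,
$$\text{restriction of } V\text{ to }\Lambda\text{ is an isomorphism for every }\Lambda\in Q. \tag{3.6}$$
Below, $\varphi(p_i)$ denotes the coefficient of a differential $\varphi$ in the coordinate $\lambda_i$, and likewise for vector fields.

**Lemma 3.2.** *On $\mathcal X^\circ$, for all $\varphi\in V$,*
$$\sum_i\frac{\varphi(p_i)}{2y_i}X_k\lambda_i=-\operatorname{Res}_\infty\frac{z^{n+1-k}\varphi}{\rho}. \tag{3.7}$$
*The fields $X_k$ commute, and $X_kw=[P_k,w]$.*

*Proof.* Apply the residue theorem to $P_k\varphi/w$. Its poles lie on $\Lambda$ and at $\infty$, where $P_k/w=z^{n+1-k}/\rho+O(z^{n+1})$. This gives (3.7).

On a level set of $F$, the forms $\sum_i\varphi(p_i)\,d\lambda_i/(2y_i)$ are closed. By (3.6) they provide a coframe, and by (3.7) each $X_k$ has constant components in it. Hence the $X_k$ commute.

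Finally, consider
$$G=\frac{X_kw-[P_k,w]}{w}=X_k\log w+w\,(P_k/w)_x.$$
By (3.5), $(X_kw)(p_i)=-2y_iP_k(p_i)$ and $w_x(p_i)=-2y_i$. The first expression therefore has no pole at $p_i$. The second has at most simple poles on $S$ and is $O(z)$ at $\infty$. Thus $G\in L(S-\infty)=0$. ∎

### 3.3 The stationary manifold

**Theorem 3.1.** *The map $\Phi$ is a bijection, so $\mathcal M_n$ is a connected manifold of dimension $2n+N$. The inverse is given by*
$$U=\frac{F+\frac12ww_{xx}-\frac14w_x^2}{w^2},\qquad b_j=\frac{\beta_x+2\xi y}{2\beta}\bigg|_{\xi=0},\qquad u=U|_A, \tag{3.8}$$
*where $\beta=\xi w$ near $s_j$, and the term with $y$ is omitted if $s_j\notin\Lambda$. Every $\boldsymbol K_k$ is tangent to $\mathcal M_n$ and corresponds to $X_k$.*

*Proof.* **Step 1: the potential on $\mathcal X^\circ$.** Define $U$ by (3.8), and let $T$ be its numerator. Since $w_x(p_i)=-2y_i$, we have $T(p_i)=0$. Also $T_x=\frac12ww_{xxx}$ vanishes at $p_i$. Differentiating $T(p_i)=0$ along $X_1$ gives $T'(p_i)X_1\lambda_i=0$, and $X_1\lambda_i\ne0$. Hence $T$ has a double zero at $p_i$, and $U$ is regular there.

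Next, write
$$U=\frac{F}{w^2}+\hat r_x+\hat r^2,\qquad\hat r=\frac{w_x}{2w}.$$
Near $s_j$ we have $F/w^2=O(\xi^2)$ and $\hat r=s_{j,x}/(2\xi)+\beta_x/(2\beta)$. So $U$ has the form (2.4), with $b_j$ as in (3.8). The same expression shows that $U=z^{-d}(1+O(z))$ and that its other poles are bounded by $D$. Thus $U$ is the potential of the fields (3.8).

By construction $\mathcal J(w)=F$. Uniqueness in (2.8) gives $\mathcal P=z^nw/\rho$, so (3.3) agrees with (2.9). Now (2.3), Lemma 3.2 and $X_kF=0$ give $X_kU=JP_k$.

By (3.6), no nonzero holomorphic differential vanishes on $\Lambda$. The Abel map is therefore a submersion at $\Lambda$, and so is the map $\Lambda\mapsto S$. The velocities $X_1\lambda_i=2y_i/w'(p_i)$ can take arbitrary nonzero values. Hence all $s_{j,x}\neq0$ on a dense set, and Lemma 2.1(4) gives
$$X_k\boldsymbol u=\boldsymbol K_k. \tag{3.9}$$

**Step 2: extension to $\mathcal X$.** Near a point of $\Lambda$ write $\beta=\varepsilon\chi$ with $\varepsilon$ a unit, so that $h_1=\xi/\varepsilon$. By (3.4), $\beta_x+2\xi y$ is divisible by $\chi$. Hence $b_j$ is holomorphic on $\mathcal X$.

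The function $C$ near $S$, and the function $U$ away from $S$ and $D$, are meromorphic on $\mathcal X\times\Gamma$. Their poles can lie only on the hypersurfaces swept out by $\Lambda$ and $S$. Every component of these hypersurfaces is finite over $\mathcal X$, and there are no poles over $\mathcal X^\circ$. Hence there are none at all.

The fields (3.8) are therefore holomorphic on $\mathcal X$, and (3.9) holds everywhere. Since $X_{n+1}=0$, evaluating the fields along the trajectories of $X_1$ defines a map $\Psi:\mathcal X\to\mathcal M_n$. The identity $\Phi\Psi=\mathrm{id}$ is clear on $\mathcal X^\circ$ and extends by continuity.

**Step 3: every solution is obtained.** Take a germ in $\mathcal M_n$. In (3.2) write $\beta=\varepsilon\chi$ and $\alpha=y+\chi\tau$, with $\tau$ holomorphic. The equation for $\beta_x$ gives $\chi_x\equiv-2h_1y$ modulo $\chi$, and at $\xi=0$ it gives the formula for $b_j$ in (3.8). The last two equations in (3.2) give
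$$y_x+\chi_x\tau\equiv\xi\gamma\equiv h_1\Big(\frac{F-y^2}{\chi}-2y\tau\Big)\pmod\chi .$$
The terms with $\tau$ cancel, so the spectral data move along $X_1$. The formula for $U$ is the identity $\mathcal J(w)=F$. Hence $\Psi\Phi=\mathrm{id}$. ∎

From now on we identify $\mathcal M_n$ with $\mathcal X$.

## 4 Stäckel systems on symmetric powers of the curve

Let $\kappa_1<\dots<\kappa_g$ be the Weierstrass gaps at $\infty$. The orders at $\infty$ of the nonzero elements of $V$ are $-n-1,\dots,-2$ and $\kappa_1-1,\dots,\kappa_g-1$. Put
$$\ell_k(\varphi)=-\operatorname{Res}_\infty z^{n+1-k}\varphi,\qquad I=\{1,\dots,n\}\cup\{n+1+\kappa_1,\dots,n+1+\kappa_g\}.$$
The functionals $\ell_k$ with $k\in I$ form a basis of $V^*$. Every other $\ell_j$ is a combination of those with $k<j$. Let $\varphi_k$, $k\in I$, be the dual basis of $V$.

Fix $0\ne f\in\mathfrak B$. The subspace $fV=L(D+(n-1)\infty-A_f)$ has codimension $N-2g$ in $L(D+(n-1)\infty)$. Choose a basis $G_1,\dots,G_{N-2g}$ of a complement and a point $F_0\in\mathcal F$. Every $F\in\mathcal F$ is then uniquely written as
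$$F=f\Big(\sigma_{\boldsymbol c}+\sum_{k\in I}H_k\varphi_k\Big),\qquad\sigma_{\boldsymbol c}=\frac1f\Big(F_0+\sum_jc_jG_j\Big). \tag{4.1}$$

Let $Q_f\subset Q$ consist of the divisors that contain no zero of $f$. A covector $\mu\in T^*_\Lambda Q$ is a section of the canonical bundle of $\Gamma$ over $\Lambda$. For reduced $\Lambda$, its components give the Darboux coordinates $(\lambda_i,\mu_i)$. On $T^*Q_f\times\mathbb C^{N-2g}$, with Casimir variables $\boldsymbol c$, consider the separation relations
$$f(p_i)\mu_i^2=\sigma_{\boldsymbol c}(p_i)+\sum_{k\in I}H_k\varphi_k(p_i),\qquad i=1,\dots,n+g. \tag{4.2}$$
For non-reduced $\Lambda$ we read (4.2) as an equality of sections over $\Lambda$.

By (3.6), these relations define $n+g$ holomorphic functions $H_k$, quadratic in the momenta. They are in involution by Stäckel's theorem. We denote their Hamiltonian vector fields by $Y_k$.

For $k\leqslant n$, the residue theorem applied to $P_k\varphi/w$ gives, at a general point,
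$$H_k=\sum_i\frac{P_k(p_i)}{w'(p_i)}\big(f(p_i)\mu_i^2-\sigma_{\boldsymbol c}(p_i)\big). \tag{4.3}$$
Thus $H_1$ is a natural Hamiltonian with contravariant metric $2\operatorname{diag}(f(p_i)/w'(p_i))$. The corresponding Killing tensors are $\operatorname{diag}(P_k(p_i))$.

Let $\omega_i\in V$ be defined by $\omega_i(p_j)=\delta_{ij}$. Put $y_i=f(p_i)\mu_i$, and define $F$ by (4.1). Differentiating (4.2) with respect to $\mu_i$ gives
$$\{\lambda_i,F\}=2y_i\,f\omega_i. \tag{4.4}$$
Hence the Hamiltonian field $Y$ of any function $E$ on $\mathcal F$ preserves $F$ and satisfies
$$\sum_i\frac{\varphi(p_i)}{2y_i}Y\lambda_i=dE(f\varphi),\qquad\varphi\in V. \tag{4.5}$$
For $E=H_k$, the right-hand side is $\ell_k(\varphi)$.

**Proposition 4.1.** *If $g\geqslant1$ and $n\geqslant2$, no point transformation and constant linear recombination of the Hamiltonians brings (4.2) to Benenti type, even locally.*

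*Proof.* Let $\mathcal T$ be the span of the kinetic parts $T_k$ of the Hamiltonians. Evaluation at a reduced $\Lambda$ identifies $\mathcal T$ with the space of all diagonal quadratic forms in the $\mu_i$. Its elements of rank one are the multiples of $\sum_k\varphi_k(p_i)T_k$.

As $\Lambda$ varies, these intrinsically defined points of $\mathbb P(\mathcal T)$ sweep out arcs of the image of $\Gamma$ under the linear system $V$. This system has degree $2g+n-1\geqslant2g+1$, so it embeds $\Gamma$. For a Vandermonde matrix, the same construction gives arcs of a rational normal curve. An irreducible curve of positive genus contains no such arc. ∎

## 5 Stäckel representations of stationary cKdV systems

For $0\ne f\in\mathfrak B$, let $\mathcal M_n^f$ be the dense open subset of $\mathcal M_n$ on which $\Lambda\in Q_f$.

**Theorem 5.1.** *Let $\Gamma$ have any genus $g$, let $N\geqslant2g$ and $n\geqslant1$, and let $0\neq f\in\mathfrak B$. The map*
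$$\Lambda=(P_{n+1})+n\infty+S,\qquad\mu=\frac yf\Big|_\Lambda,\qquad\boldsymbol c=\boldsymbol c\big(\mathcal J(P_{n+1})\big) \tag{5.1}$$
*is a biholomorphism of $\mathcal M_n^f$ onto $T^*Q_f\times\mathbb C^{N-2g}$. It takes the coefficients $H_k$ of $F=\mathcal J(P_{n+1})$ in (4.1) to the Stäckel Hamiltonians defined by (4.2). Under this map:*

1. *The flows of the stationary system (3.1) are the first $n$ Stäckel flows: $\boldsymbol K_k=Y_k$ for $k=1,\dots,n$.*
2. *For $k=n+1+\kappa_j$ we have $\boldsymbol K_k=Y_k+\sum_{i\in I,\,i<k}a_{ki}Y_i$, where the $a_{ki}$ are polynomials in the integrals $H$ and $\boldsymbol c$.*
3. *Every $\boldsymbol K_k$, $k\geqslant1$, is Hamiltonian, with Hamiltonian*
$$E_k^f=-2\operatorname{Res}_\infty\frac{z^{1-k-n-d}\rho}{f}.$$

*If $N\geqslant4g$, the sets $\mathcal M_n^f$ cover $\mathcal M_n$.*

At a general point, (5.1) says that the separation variables are the zeros $p_i$ of $P_{n+1}$ and the momenta
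$$\mu_i=-\frac{(P_{n+1})_x(p_i)}{2f(p_i)}.$$
The inverse map is (3.8). By (2.11), these representations are labelled by the nonzero elements of a space of dimension at least $N+1-3g$.

*Proof.* By Theorem 3.1 we may work on $\mathcal X$. After the substitution $y=f\mu$ and division by $f$, the equation $y^2=F|_\Lambda$ becomes (4.2). Conversely, given $(\Lambda,\mu,\boldsymbol c)$, the relations (4.2) determine the $H_k$, and hence $F$, uniquely and holomorphically. This proves the first two assertions.

Since $\rho^2=z^{2n+d}F$, we have $\delta\rho=z^{2n+d}\delta F/(2\rho)$. Therefore
$$dE_k^f(f\varphi)=-\operatorname{Res}_\infty\frac{z^{n+1-k}\varphi}{\rho}.$$
Compare (4.5) with (3.7). The field $X_k$ and the Hamiltonian field of $E_k^f$ both preserve $F$ and have the same components in a coframe on its level sets. They agree on a dense set, and hence everywhere. This proves (3).

Write $\rho^{-1}=1+\sum_{i\geqslant n+1}\rho_iz^i$, where the $\rho_i$ are polynomials on $\mathcal F$. The right-hand side of (3.7) is the functional
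$$\ell_k+\sum_{i\geqslant n+1}\rho_i\,\ell_{k-i}.$$
Since $\ell_j=0$ on $V$ for $j\leqslant0$, it equals $\ell_k$ when $k\leqslant n$. This proves (1). Expanding it in the basis $\ell_i$, $i\in I$, proves (2).

If $N\geqslant4g$, the linear system $\mathfrak B$ has degree $N-2g\geqslant2g$ and so has no base points. For any given $\Lambda$, a general $f$ therefore does not vanish on $\Lambda$. ∎

**Remark 5.1.** There is a converse. Let $f\ne0$ be any meromorphic vector field and $\sigma$ any meromorphic differential. Suppose that at $\infty$ the pole order of $\sigma$ is at least $2n+2$, and that of $f\sigma$ is $2n+d$ with $d\geqslant1$. Choose $z$ so that $f\sigma=z^{-2n-d}$. Let $D$ have multiplicity $d$ at $\infty$ and sufficiently large multiplicities at the other poles of $f$ and $f\sigma$. Then $f\in\mathfrak B$, which forces $N\geqslant2g$, and $F_0=f\sigma\in\mathcal F$. So the Stäckel system with separation relation $f\mu^2=\sigma+\sum_kH_k\varphi_k$ is, on a dense open set, the leaf $\boldsymbol c=0$ of a stationary cKdV system on $\Gamma$.

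## 6 Miura maps between Stäckel representations

Let $\pi_f$ be the pull-back of the canonical Poisson structure by (5.1), and put $\pi_0=0$. Bars denote the objects associated with a second nonzero element $\bar f\in\mathfrak B$.

**Theorem 6.1.** *On $\mathcal M_n^f\cap\mathcal M_n^{\bar f}$, the two Stäckel representations are related by the Miura map*
$$\bar\Lambda=\Lambda,\qquad\bar\mu=\frac f{\bar f}\,\mu,\qquad\sum_j\bar c_j\bar G_j+\bar f\sum_k\bar H_k\varphi_k=\sum_jc_jG_j+f\sum_kH_k(\Lambda,\mu,\boldsymbol c)\varphi_k, \tag{6.1}$$
*where the last identity is solved for $\bar{\boldsymbol c}$ and $\bar H$. Each $\pi_f$ extends holomorphically to all of $\mathcal M_n$, and the map $f\mapsto\pi_f$ is linear and injective. Thus the stationary system has $\dim\mathfrak B$ linearly independent compatible Poisson structures, and $\boldsymbol K_k=\pi_f\,dE_k^f$ for all $k$ and all $f\neq0$.*

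*Proof.* Formula (6.1) states that $\Lambda$, $y$ and $F$ are the same in both representations. It is therefore the composition of one map (5.1) with the inverse of the other.

On the open set where $\Lambda$ is reduced and all $y_i\ne0$, the pair $(\lambda_i,F)$ is a system of local coordinates. By involutivity and (4.4), for any fixed points $q,q'$ outside $D$,
$$\{\lambda_i,\lambda_j\}_f=0,\qquad\{F(q),F(q')\}_f=0,\qquad\{\lambda_i,F(q)\}_f=2y_i\,(f\omega_i)(q).$$
These expressions are linear in $f$, are nonzero for $f\neq0$, and are holomorphic on that whole open set.

The tensor $\pi_f$ is also holomorphic on $\mathcal M_n^f$. By the bundle description in Lemma 3.1, each irreducible component of $\mathcal M_n\setminus\mathcal M_n^f$ contains points with $\Lambda$ reduced and all $y_i\ne0$. So $\pi_f$ is holomorphic outside a set of codimension at least two, and it extends by Hartogs' theorem. The Jacobi identity and the Hamiltonian representations extend by continuity. ∎

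## 7 Examples

### 7.1 The Riemann sphere

Let $g=0$, $z=1/\lambda$ and $D=N\infty$. There are no movable poles. In the notation of [4], $U=-\mathbb Q$ and $P_k=\frac12\mathbb P_k$. Here
$$\varphi_k=\lambda^{n-k}d\lambda,\qquad\mathfrak B=\{f(\lambda)\partial_\lambda:\ f\text{ a polynomial of degree}\leqslant N\}.$$
For $f=\lambda^m\partial_\lambda$, the relations (4.2) are the separation relations of [4], and Theorems 5.1 and 6.1 give the representations and Miura maps found there. The other polynomials give further representations, with brackets of the kind introduced in [12].

For general $D$, the potential is rational with a fixed denominator. Up to normalization, the $t_2$-flow is the BKM system of type IV, and $f=\partial_\lambda$ gives its reduction from [5].

### 7.2 Elliptic curves

Let $g=1$, with flat coordinate $z$, and take $\infty=0$, $D=N\infty$, $A=(N-2)\infty$ and $\nu=dz$. In terms of the Weierstrass functions, put
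$$\zeta_s(z)=\zeta(z-s)-\zeta(z)+\zeta(s),\qquad B=\tfrac12s_{xx}+bs_x .$$
The potential is
$$U=W(z)-W(s)+\tfrac34s_x^2\,\wp(z-s)+B\,\zeta_s(z)+b_x+b^2 ,$$
where $W=z^{-N}+\cdots$ is a combination of $\wp,\dots,\wp^{(N-2)}$ containing the other $N-2$ fields. With $e=\mathcal P_1$ we have $P_2=e-\zeta_s$, and (2.6) gives
$$s_{t_2}=-2b+es_x,\qquad b_{t_2}=-\tfrac12e_{xx}+(be)_x-\tfrac32\wp(s)s_{xx}-\tfrac34\wp'(s)s_x^2-W'(s). \tag{7.1}$$

**The case $N=2$.** Here $W=\wp$ and $e=\frac12B$. For $f=\partial_z$, the system is canonical with Hamiltonian density $\frac14B^2-b^2+(1-\frac34s_x^2)\wp(s)$. The substitution $s=2q$, $b=p+q_xq_{xx}/(2-2q_x^2)$ turns this density into
$$-(1-q_x^2)p^2+\frac{q_{xx}^2}{4(1-q_x^2)}+(1-3q_x^2)\wp(2q).$$
Up to normalization conventions, this is the two-particle field Calogero–Moser system [8, 10].

**The case $N=3$.** Here $W=-\frac12\wp'+v\wp$ and $e=-\frac12v$. The equations (7.1) are completed by
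$$v_{t_2}=\big(2\wp(s)-B-\tfrac34v^2\big)_x .$$
The operator $\mathbb B_{\partial_z}$ is canonical in $(s,b)$ and equals $2\partial_x$ in $v$. The Hamiltonian density is
$$-b^2-\tfrac12vB-\tfrac18v^3+\big(v-\tfrac34s_x^2\big)\wp(s)-\tfrac12\wp'(s).$$

For $n=1$, the stationary manifold has dimension five and $I=\{1,3\}$. The separation relations are
$$\mu_i^2=-\tfrac12\wp(p_i)\wp'(p_i)+c\,\wp'(p_i)-H_1\wp(p_i)-H_3,\qquad i=1,2 .$$
The Hamiltonian $H_1$ generates the $x$-flow, and the fields and the Casimir are related to the separation variables by
$$s=p_1+p_2,\qquad v=2\big(\zeta(p_1)+\zeta(p_2)-\zeta(s)\big),\qquad b=-\tfrac14vs_x,\qquad c=\tfrac12B+\tfrac38v^2-\wp(s).$$

For general $N\geqslant3$ we have $\dim\mathfrak B=N-2$. The first bi-Hamiltonian case is $N=4$, with $f=\partial_z$ and $f=\wp\,\partial_z$.

### 7.3 Hyperelliptic curves

Let $\Gamma$ be given by $\varrho^2=R(\lambda)$, with $R$ squarefree of degree $2g+1$, and let $D=N\infty$. Then
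$$\mathfrak B=L((N-2g)\infty)\cdot\varrho\,\partial_\lambda ,$$
which is nonzero for every $N\geqslant2g$. The Stäckel matrix is built from the differentials $\lambda^id\lambda/\varrho$ with $0\leqslant2i\leqslant n+2g-1$ and $\lambda^jd\lambda$ with $0\leqslant2j\leqslant n-2$. The $g$ additional flows are $\boldsymbol K_{n+2},\boldsymbol K_{n+4},\dots,\boldsymbol K_{n+2g}$.

## 8 Conclusions

The correspondence between stationary cKdV systems and Stäckel systems holds for a spectral parameter on any algebraic curve. A single space $\mathfrak B$ of meromorphic vector fields labels the Hamiltonian operators of the hierarchy, the Stäckel representations and the Poisson structures on the stationary manifold. In positive genus this realizes Stäckel systems outside the Benenti class as stationary reductions of local evolution equations, which gives a family of answers to the question raised in [4].

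Some questions remain open. For $2g\leqslant N<3g$ the space $\mathfrak B$ can be zero. Theorems 2.1 and 3.1 and the separated equations (3.7) still hold in that case, but we obtain no Hamiltonian structure. We have not treated $N<2g$ or reality conditions, and we do not claim that $\mathfrak B$ accounts for all Stäckel representations.

## Appendix

**Proof of Lemma 2.1.** Setting $\xi=0$ in the first equation of (2.6) determines $\dot s_P$, and division by $\xi$ then determines $\alpha$. The second equation determines $\dot b_P$ and $\gamma$ in the same way. Put
$$a=Pr-\tfrac12P_x=\frac{2b\beta-\beta_x}{2\xi}=\frac{\dot s_P}{2\xi}+\alpha .$$
By (2.6),
$$a_x+\beta C=\dot b_P+\Big(\frac{\dot s_P}{2\xi}\Big)_x+\xi\gamma. \tag{A.1}$$
Substituting (2.4) into the definitions of $J$ and $\mathcal J$ gives
$$JP=(\partial_x+2r)(a_x+\beta C)-2\xi Ca,\qquad\mathcal J(P)=a^2+P(a_x+\beta C). \tag{A.2}$$
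Any variation within the class (2.4) satisfies
$$\delta r=\delta b+\Big(\frac{\delta s}{2\xi}\Big)_x,\qquad\delta U=(\partial_x+2r)\delta r-C\,\delta s+\xi\,\delta C. \tag{A.3}$$

If $\delta s=\dot s_P$ and $\delta b=\dot b_P$, then (A.1) reads $a_x+\beta C=\delta r+\xi\gamma$. Since $(\partial_x+2r)(\xi\gamma)=\xi(\gamma_x+2b\gamma)$, we obtain
$$\delta U-JP=\xi\,(\delta C-\gamma_x-2b\gamma+2C\alpha),$$
which proves (1). Statement (2) follows from (A.1) and the second formula in (A.2).

Modulo total $x$-derivatives, (A.3) gives
$$P\,\delta U=2a\,\delta r-PC\,\delta s+\beta\,\delta C=2a\,\delta b-\frac{a_x+\beta C}{\xi}\,\delta s+\beta\,\delta C .$$
Taking the residue and using (A.1) proves (3).

Finally, by (2.5) the coefficient of $\xi^{-3}$ in $\delta U$ is $\frac32s_x^2\,\delta s$. If $\delta s=0$, the coefficient of $\xi^{-1}$ is $s_x\,\delta b$. This proves (4). ∎
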